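\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\la{\langle}
\def\ra{\rangle}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\TT{{\mathbb T}}
\def\PP{{\mathbb P}}
\def\HH{{\mathbb H}}
\def\CA{{\mathcal A}}
\def\CC{{\mathcal C}}
\def\CE{{\mathcal E}}
\def\CH{{\mathcal H}}
\def\CL{{\mathcal L}}
\def\CN{{\mathcal N}}
\def\CP{{\mathcal P}}
\def\CV{{\mathcal V}}
\def\sD{{\mathsf D}}
\def\sC{{\mathsf C}}
\def\sP{{\mathsf P}}
\def\on{{\rm on}}
\def\off{{\rm off}}
\def\eps{\varepsilon}
\DeclareMathOperator{\jet}{jet}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Orthogonal structure on a real algebraic curve]{Asymptotic orthogonal structure\\ on a real algebraic curve}
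\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider orthogonal polynomials on an arbitrary finite union of real algebraic arcs. For every weight that is positive almost everywhere, the block Jacobi operators are shown to approach an explicit finite-dimensional family built from Hardy spaces on a Riemann surface. This extends Rakhmanov's theorem, and its finite gap version, to all such curves. Under Szeg\H{o}'s condition we obtain strong asymptotics of the polynomials. For weights with power behavior, we also find the local limit of the associated determinantal point process at every point of the curve, including corners, crossings and cusps.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\RR^d$ be a compact semialgebraic set of pure dimension one, that is, a finite union of algebraic arcs. It may be disconnected and may have any singularities. Throughout the paper $\mu$ is a finite positive measure on $\Omega$ with
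\begin{equation}\label{eq:mu}
 d\mu=w\,ds+d\mu_s,\qquad w>0\ \hbox{ almost everywhere},
\end{equation}
where $ds$ is arc length and $\mu_s$ is singular. Let $\Pi_n\subset L^2(\mu)$ be the space of restrictions to $\Omega$ of polynomials of degree at most $n$, let $K_n$ be its reproducing kernel, and put $\CV_n=\Pi_n\ominus\Pi_{n-1}$. Real orthonormal bases $\PP_n$ of $\CV_n$, written as columns, satisfy
\begin{equation}\label{eq:rec}
 x_j\PP_n=A_{n,j}\PP_{n+1}+B_{n,j}\PP_n+A_{n-1,j}^{\mathsf T}\PP_{n-1},\qquad 1\le j\le d.
\end{equation}
The matrices in this relation are the blocks of $d$ commuting Jacobi operators. We are interested in the behavior of these blocks, of $\PP_n$ and of $K_n$ as $n\to\infty$.

Olver and Xu \cite{OX} constructed such polynomials on a wedge and on the boundary of a square. On the wedge they computed the Jacobi operators for certain Jacobi weights and sampled the determinantal point process. They observed the statistics of the Gaussian Unitary Ensemble away from the corner and the endpoints, and they raised the possibility of a model by commuting random matrices. Quadratic curves, cubic curves and the curves $y^m=\phi(x)$ were treated later \cite{OX2,FOX,FOX2}, by reduction to one variable for special weights. Bertola \cite{Be} found strong asymptotics of orthogonal sections on an elliptic curve with an analytic weight. For general curves, the results known to us concern the weak limit of $n^{-1}K_n(x,x)\,d\mu$ \cite{BBW} and the order of growth of $K_n$ \cite{BO}.

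Much more is known for a finite union of real intervals. Widom \cite{Wi} extended Szeg\H{o}'s asymptotics to such sets. On one interval, \eqref{eq:mu} forces the recurrence coefficients to converge, by Rakhmanov's theorem \cite{Ra,De}. On several intervals they approach an isospectral torus, as shown by Damanik, Killip and Simon \cite{DKS} in the periodic case and by Remling \cite{Re} in general. Local limits of $K_n$ and Christoffel asymptotics were found in \cite{Lu,Lu2,To,DT}. Our aim is to prove theorems of all three kinds on every $\Omega$.

In \S\ref{sec:curve} we describe $\Pi_n$ in terms of a compact Riemann surface. The main results, proved in \S\ref{sec:szego}--\S\ref{sec:dpp}, are
\begin{itemize}
\item Strong asymptotics of $\PP_n$, on and off $\Omega$, under Szeg\H{o}'s condition (Theorem~\ref{thm:szego}),
\item A description of the limit points of the Jacobi operators under \eqref{eq:mu} alone (Theorem~\ref{thm:rakh}), which gives an isospectral torus when the curve has no singular branch off $\Omega$ (Corollary~\ref{cor:torus}),
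\item The scaling limit of $K_n$ at any point of $\Omega$, singular or not, near which the weight behaves like a power (Theorem~\ref{thm:local}).
\end{itemize}
Singularities play two opposite roles. Those on $\Omega$ change the local statistics, but disappear from the limit of the Jacobi operators. Those off $\Omega$, including those at infinity, can survive in that limit. In \S\ref{sec:examples} we work this out on the wedge and on the boundary of the square, and we give a random matrix model for the wedge.

The Hardy space models and the approximation argument in \S\ref{sec:szego} follow \cite{Wi,SY,PY}. Modules on singular spectral curves go back to Mumford \cite{Mu}, and Proposition~\ref{prop:module} is an algebraic relative of the description of bundle shifts in \cite{AD}. The localization in \S\ref{sec:dpp} is Lubinsky's \cite{Lu}; a compactness and recovery scheme like ours is used in \cite{Hu} for the bulk of a symmetric convex body. The key to Theorem~\ref{thm:rakh} is a trace identity, Lemma~\ref{lem:ends}, in the spirit of Berger and Shaw \cite{BS}. It takes the place of transfer matrices and Weyl functions.

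\section{Orthogonal polynomials on an algebraic curve}\label{sec:curve}

\subsection{Orthogonal structure}
Let $\CC$ be the Zariski closure of $\Omega$ in complex projective space, and let $R$ be its normalization. This is a compact Riemann surface, possibly disconnected, on which complex conjugation acts as an antiholomorphic involution $\tau$. Let $E\subset R$ be the closure of the set of points that lie over nonsingular points of $\CC$ in $\Omega$. It is a finite disjoint union of arcs and circles, fixed by $\tau$. It maps onto $\Omega$, bijectively outside a finite set. We regard $\mu$ as a measure on $E$, lifting any atoms arbitrarily.

For a divisor $G$, let $L_R(G)$ be the space of meromorphic functions on $R$ with $(f)+G\ge0$. Let $\sD$ be the pullback of the hyperplane at infinity, so that $\Pi_n\subset L_R(n\sD)$. Let $\sC$ be the conductor divisor, which is effective and lies over the singular points of $\CC$. The \emph{jet} of $f\in L_R(n\sD)$ is the list of its Laurent coefficients whose vanishing defines $L_R(n\sD-\sC)$. By Serre's theorem $\Pi_n=H^0(\CC,\mathcal O(n))$ for large $n$, and hence
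\[
 \Pi_n=\{f\in L_R(n\sD):\ \jet f\in V_n\},
\]
where $V_n$ consists of the jets of local sections of $\mathcal O_{\CC}(n)$. The space $V_n$ is defined for all $n\in\ZZ$ and has constant codimension. It is a direct sum over the singular points, and the summand at a finite point does not depend on $n$. By the Riemann--Roch theorem, $\dim\CV_n=\deg\sD$ for large $n$.

Write $\sC=\sC_\on+\sC_\off$, with $\sC_\on$ supported on $E$ and $\sC_\off$ off $E$, and split the jets accordingly. Let $V^\on$ be the projection of $V_n$ onto the jets along $\sC_\on$. Let $V_n^\off$ consist of the elements of $V_n$ that vanish along $\sC_\on$, and let $\delta$ be its codimension among the jets along $\sC_\off$. We shall compare $\Pi_n$ with
\[
 \Pi_n'=\{f\in L_R(n\sD):\ \jet_\on f\in V^\on,\ \jet_\off f\in V^\off_n\}.
\]
The two spaces have the same dimension for large $n$. They coincide unless some singular point has branches of both kinds.

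\subsection{The double}
Put $U=R\setminus E$. Every component of $U$ meets $\sD$, because $E$ either fails to separate a component of $R$ or separates it into two halves interchanged by $\tau$. Cutting along $E$ gives a compact bordered surface $\overline U=U\cup\Gamma$. Each $x\in E$ gives two points $x^\pm\in\Gamma$, interchanged by $\tau$. They coincide at an endpoint of $E$, where the square root of a coordinate on $R$ is a coordinate on $\overline U$.

Let $S=U\cup\Gamma\cup U^*$ be the Schottky double, with reflection $p\mapsto p^*$. Then $\iota(p)=\tau(p)^*$ is a holomorphic involution and $S/\iota=R$. Define a measure $\hat\mu$ on $\Gamma$ and two operations by
\[
 h^\flat(x)=h(x^+)+h(x^-),\qquad \int_\Gamma h\,d\hat\mu=\int_E h^\flat\,d\mu,\qquad Jh=\overline{h\circ\tau}.
\]
For meromorphic $h$ on $S$ we have $h^\flat=h+h\circ\iota$, a function on $R$. For $f\in L^2(\mu)$,
\begin{equation}\label{eq:flat}
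 \la h^\flat,f\ra_\mu=\la h,f\ra_{\hat\mu},\qquad
 \|h^\flat\|_\mu^2=\|h\|_{\hat\mu}^2+\la h,h\circ\tau\ra_{\hat\mu}.
\end{equation}
We write $L(G)$ for the Riemann--Roch spaces of $S$, and $\CA$ for the ring of meromorphic functions on $S$ without poles on $\Gamma$. For a divisor $G$ in $U$, let
\[
 \CA(G)=\{f\in\CA:\ (f)+G\ge0\ \hbox{in } U\}.
\]

Let $g_p$ be the Green function of $U$ with pole $p$, and put $g=\sum_p\sD(p)g_p$, extended by $g(p^*)=-g(p)$. Near each point of $\Gamma$ there is a holomorphic coordinate $u$ that vanishes at the point and satisfies $g=\operatorname{Im}u$. The forms $du$ define a positive analytic measure $\theta$ on $\Gamma$, the lift of a multiple of the equilibrium measure. We write $d\hat\mu=\hat w\,d\theta+d\hat\mu_s$.

Let $\sP$ be the Poisson integral of $U$. For $f\in\CA(n\sD)$ and $\log\nu\in L^1(\theta)$, subharmonicity and Jensen's inequality give
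\begin{equation}\label{eq:jensen}
 \log|f|\le ng+\sP[\log|f|],\qquad |f|^2e^{-2ng+\sP[\log\nu]}\le\sP[|f|^2\nu]\quad\hbox{in } U.
\end{equation}

We use two classical theorems. The first is Runge's. Let $X$ be a compact subset of a compact Riemann surface, and let a finite set disjoint from $X$ meet every component of the complement of $X$. Then every function holomorphic near $X$ is a uniform limit on $X$ of meromorphic functions with poles in that set. One may also interpolate, to a fixed order, at finitely many points of $X$.

The second is due to Ahlfors \cite{Ah}. There is a holomorphic function $Z$ on $\overline U$, nonconstant on each component, with $|Z|=1$ on $\Gamma$, whose zero divisor $Y$ dominates any given divisor in $U$. By reflection $(Z)=Y-Y^*$, and $Z:\Gamma\to\TT$ is a covering of degree $\deg Y$. We call $Z$ an \emph{inner function}.

\subsection{Three lemmas}
The letter $c$ denotes positive constants that do not depend on $n$.

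\begin{lem}\label{lem:functions}
{\rm(a)} Every divisor in $\overline U$ is the restriction of a principal divisor on $S$.

{\rm(b)} There are an integer $N$ and functions $F_n\in\CA$, $n\ge0$, with $(F_n)=-n\sD$ in $\overline U$ and $(F_n)\ge(n-N)\sD^*$ in $U^*$, such that $\log|F_n|-ng$ is bounded on a fixed neighborhood of $\overline U$, uniformly in $n$.

{\rm(c)} There are $\psi_k\in\CA(0)$, uniformly bounded on $\Gamma$ and vanishing to a prescribed order on a prescribed finite subset of $\Gamma$, such that $\psi_k\to1$ in $\theta$-measure and $\psi_k\to0$ in $\hat\mu_s$-measure.
\end{lem}

\begin{proof}
For (a) and (b) we may assume that $S$ is connected. Fix a point $p$ of $\sD^*$ and a closed disc $\Delta\subset U^*$ around it. The classes of the divisors $q_1+\dots+q_N-Np$, with $q_i\in\Delta$, contain an open subset of the Jacobian once $N$ is at least the genus. Sums of these sets cover the compact torus, so for larger $N$ they fill it. Thus every divisor of degree zero becomes principal after such a divisor is added. This gives (a).

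Applied to $n\sD^*-n\sD$, it gives $F_n$. The function $\log|F_n|-ng$ is then a potential of $q_1+\dots+q_N-Np$. After $F_n$ is multiplied by a constant, it is uniformly bounded away from $\Delta$.

For (c), take an inner function $Z$. Choose increasing compact null sets $X_k\subset\TT$ that exhaust the measure $Z_*\hat\mu_s$ and contain the image of the finite set. By Fatou's theorem there is $\phi_k$ in the disc algebra with $\phi_k=1$ on $X_k$ and $|\phi_k|<1$ elsewhere. For large $l$, approximate $1-\phi_k^l$ by a polynomial that vanishes on the image of the finite set. Compose it with $Z$ and raise it to a fixed power.
\end{proof}

By (b), in each coordinate $u$ the functions $(F_ne^{inu})^{\pm1}$ are holomorphic and uniformly bounded near $\Gamma$.

\begin{lem}\label{lem:BM}
Uniformly for $f\in L_R(n\sD)$, both $\sup_E|f|$ and $|\jet_\on f|$ are at most $e^{o(n)}\|f\|_\mu$.
\end{lem}

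\begin{proof}
Suppose that $\sup_E|f_n|=1$ and $\|f_n\|_\mu\le e^{-2\eps n}$ along a sequence. The set where $|f_n|>e^{-\eps n}$ has $\mu$-measure tending to zero. By \eqref{eq:mu}, so does its $\theta$-measure. By \eqref{eq:jensen}, for large $n$ we have $\log|f_n|\le n\eps/4-n\eps/2$ on the level curve $g=\eps/4$ in $U$. The maximum principle in the neighborhood of $E$ bounded by this curve gives a contradiction.

The bound for jets follows from \eqref{eq:jensen} and Cauchy's estimates on discs of radius $n^{-2}$.
\end{proof}

\begin{lem}\label{lem:split}
For large $n$ there is a linear bijection $f\mapsto\tilde f$ from $\Pi_n'$ to $\Pi_n$ with $\|\tilde f-f\|_\mu\le e^{-cn}\|f\|_\mu$.
\end{lem}

\begin{proof}
Choose a linear map $\sigma$ from $V^\on$ to the jets at the finite points of $\sC_\off$ such that $(a,\sigma a)\in V_n$ for all $n$. For a fixed large $M$, choose $\phi_a\in L_R(M\sD)$, linear in $a$, with jet $(0,\sigma a)$ at the finite points of $\sC$. By Runge's theorem we may also choose $\phi\in L_R(M\sD)$ with $|\phi|\le\frac12$ on $E$ and with the jet of the constant $1$ at the finite points of $\sC_\off$.

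Put $\tilde f=f+\phi_a\phi^{\lfloor n/2M\rfloor}$, where $a=\jet_\on f$. The added term has zero jet at infinity, so $\tilde f\in\Pi_n$. The estimate follows from Lemma~\ref{lem:BM}, and bijectivity follows from the equality of dimensions.
\end{proof}

\section{Strong asymptotics}\label{sec:szego}

\subsection{Hardy chains}
A \emph{Szeg\H{o} measure} is a finite $\tau$-invariant measure $dW=\nu\,d\theta$ on $\Gamma$ with $\log\nu\in L^1(\theta)$. Let $H^2(G)$ be the closure of $\CA(G)$ in $L^2(W)$. By \eqref{eq:jensen} and Lemma~\ref{lem:functions}(a), its elements are meromorphic in $U$, and their Laurent coefficients are continuous functionals. For $G'\le G$, the space $H^2(G')$ has codimension $\deg(G-G')$ in $H^2(G)$.

\begin{defn}
A \emph{Hardy chain} consists of a Szeg\H{o} measure $W$, a $\tau$-invariant divisor $G$ in $U$, and $J$-invariant closed subspaces $\CH_m$, $m\in\ZZ$, such that
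\[
 H^2(G+m\sD-\sC_\off)\subset\CH_m\subset H^2(G+m\sD),\qquad \CH_m+\sum_jx_j\CH_m\subset\CH_{m+1},
\]
and $\CH_m$ has codimension $\delta$ in $H^2(G+m\sD)$.
\end{defn}

Each $\CH_m\ominus\CH_{m-1}$ has dimension $\deg\sD$ and has a $J$-fixed orthonormal basis $\HH_m$. Since $x_j$ is real on $\Gamma$, these bases satisfy a relation of the form \eqref{eq:rec} for all $m\in\ZZ$. We denote its real blocks by $A^{\CH}_{m,j}$ and $B^{\CH}_{m,j}$.

If $\sC_\off=0$, then simply $\CH_m=H^2(G+m\sD)$. In general, multiplication by a generic affine function maps the jets of $\CH_m$ along $\sC_\off$ bijectively onto those of $\CH_{m+1}$. A chain is therefore determined by $W$, $G$ and one point of a Grassmannian. We recall in \S\ref{sec:torus} that $W$ and $G$ enter only through one point of a torus.

\subsection{Measures in the Szeg\H{o} class}
Suppose that $\log\hat w\in L^1(\theta)$. The \emph{chain of $\mu$} is given by $dW=\hat w\,d\theta$, $G=0$ and
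\[
 \CH_m=\{h\in H^2(m\sD):\ \jet_\off h\in V_m^\off\}.
\]
We extend its elements by zero on a null set that carries $\hat\mu_s$.

\begin{thm}\label{thm:szego}
Let $\log\hat w\in L^1(\theta)$, and let $\HH_n$ be bases for the chain of $\mu$. There are real orthonormal bases $\PP_n$ of $\CV_n$ such that
\[
 \|\PP_n-\HH_n^\flat\|_{L^2(\mu)}\to0,\qquad e^{-ng}\,|\PP_n-\HH_n|\to0\ \hbox{ locally uniformly in } U.
\]
Moreover, $A_{n,j}-A^\CH_{n,j}\to0$ and $B_{n,j}-B^\CH_{n,j}\to0$.
\end{thm}

\begin{proof}
Let $v_n\in\CH_n\ominus\CH_{n-1}$ be unit vectors, and put $h_n=v_n/F_n\in H^2(0)$. We first show that $(h_n)$ is precompact. Pass to a subsequence along which $|F_n|^2$ converges uniformly on $\Gamma$ to a positive function $\phi$. Each $h_n$ is orthogonal to $H^2(-\sD-\sC_\off)$ for the measure $|F_n|^2W$. Its projection onto this space for the measure $\phi W$ therefore tends to zero. The space has finite codimension, which proves the claim.

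In a coordinate $u$, both $v_n$ and $Jv_n$ thus have the form $e^{-inu}$ times a precompact sequence. By the Riemann--Lebesgue lemma $\la v_n,v_n\circ\tau\ra\to0$. By \eqref{eq:flat}, the map $\flat$ is asymptotically isometric on $\CH_n\ominus\CH_{n-1}$. Since $\Pi'_{n-1}\subset\CH_{n-1}$, the same formula shows that $v_n^\flat$ is orthogonal to $\Pi'_{n-1}$.

Next we show that the distance from $v_n^\flat$ to $\Pi_n'$ tends to zero. Let $\CA^0$ consist of the functions on $S$ that have poles only on $\sD^*$ and vanish to order $2\deg\sC$ at every point over $\sC$ outside $U\cup\sD^*$. The closure of $\CA^0$ in $L^2(\hat\mu)$ contains $H^2(0)$. Indeed, we can multiply an element of $\CA(0)$ by the function $\psi_k$ of Lemma~\ref{lem:functions}(c) and then apply Runge's theorem. In particular, $\CA^0$ realizes all jets along $\sC_\off$.

Fix $\eps>0$. By precompactness, there are $\phi_n$ in a fixed finite-dimensional subspace of $\CA^0$ that have the same jet as $h_n$ along $\sC_\off$ and satisfy $\|\phi_n-h_n\|_{\hat\mu}\le\eps$. For large $n$, the function $f_n=F_n\phi_n$ lies in $L(n\sD)$. It has the same jet as $v_n$ along $\sC_\off$, and it vanishes to high order at all other points of $S$ over $\sC$. Hence $f_n^\flat\in\Pi'_n$, and $\|f_n^\flat-v_n^\flat\|_\mu\le c\eps$ with $c$ independent of $\eps$.

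By Lemma~\ref{lem:split}, the distance from $v_n^\flat$ to $\CV_n$ tends to zero. The entries of $\HH_n^\flat$ are real and asymptotically orthonormal, and there are $\dim\CV_n$ of them. Projecting them onto $\CV_n$ and orthonormalizing gives $\PP_n$ and the first limit. Applying $\flat$ to the recurrence for $\HH_n$ gives the limits of the blocks.

Finally, $(\PP_n-\HH_n)/F_n$ has entries in $H^2(0)$, and on $\Gamma$ it equals $(\HH_n\circ\tau)/F_n+o(1)$ in $L^2(W)$. By the Riemann--Lebesgue lemma it tends to zero weakly, and hence locally uniformly in $U$.
\end{proof}

\section{Jacobi operators}\label{sec:jacobi}

We now assume only \eqref{eq:mu}. The measure $\mu$ then need not have a chain of its own, but the Jacobi operators still approach those of Hardy chains.

\begin{thm}\label{thm:rakh}
Every sequence of integers tending to infinity has a subsequence $(n_k)$ with the following property. There are a Hardy chain, with $dW/d\theta$ positive and analytic, and real orthonormal bases of the spaces $\CV_{n_k+m}$, such that
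\[
 A_{n_k+m,j}\to A^\CH_{m,j},\qquad B_{n_k+m,j}\to B^\CH_{m,j}\qquad(m\in\ZZ,\ 1\le j\le d).
\]
\end{thm}

\subsection{Separation of the two ends}
For a divisor $G$ in $S\setminus\Gamma$, put
\[
 L_n(G)=L(n\sD+n\sD^*+G)\subset L^2(\hat\mu).
\]
These spaces are analogues of the trigonometric polynomials, and they grow at two ends, one in $U$ and one in $U^*$. Since $\hat w>0$ almost everywhere, multiplication by $\hat w^{-1/2}$ embeds $L^2(\theta)$ isometrically in $L^2(\hat\mu)$. Let $\Lambda$ be the orthogonal projection onto the image of the Hardy space $H^2(0)$ of the measure $\theta$.

\begin{lem}\label{lem:ends}
Let $G'\le G$, and let $Q_n$ be the projection onto $L_n(G)\ominus L_n(G')$. If $G-G'$ is supported in $U$, then $\|\Lambda Q_n\|\to0$. If it is supported in $U^*$, then $\|(I-\Lambda)Q_n\|\to0$.
\end{lem}

\begin{proof}
Let $Z$ be inner, with $(Z)=Y-Y^*$ and $k=\deg Y$. Multiplication by $Z$ is unitary on $L^2(\hat\mu)$, and $Z^*\Lambda Z-\Lambda$ is a projection of rank $k$. Fix a divisor $G_1$, put $L=L_n(G_1)$, and write $[L]$ for the projection onto $L$. By Runge's theorem, $[L]\to I$ strongly as $n\to\infty$.

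We have $ZL=L_n(G_1-Y+Y^*)$, and both $L$ and $ZL$ contain $L'=L_n(G_1-Y)$. For large $n$, the projections $Q^+=[L]-[L']$ and $Q^-=[ZL]-[L']$ have rank $k$. Moreover,
\[
 \Tr\Lambda Q^--\Tr\Lambda Q^+=\Tr\Lambda\big(Z[L]Z^*-[L]\big)=\Tr\big(Z^*\Lambda Z-\Lambda\big)[L]\longrightarrow k.
\]
Both traces on the left lie in $[0,k]$. Hence $\Tr\Lambda Q^+\to0$ and $\Tr(I-\Lambda)Q^-\to0$.

In the first case take $Y\ge G-G'$ and $G_1=G$, so that $Q_n\le Q^+$. In the second take $Y^*\ge G-G'$ and $G_1=G+Y-Y^*$, so that $Q_n\le Q^-$.
\end{proof}

On the unit circle, the lemma says that the two extreme orthonormal Laurent polynomials become orthogonal to each other. This is Rakhmanov's theorem.

\subsection{The limit at one end}
Fix a free ultrafilter that contains the given sequence. The ultrapower of a Hilbert space is the space of bounded sequences modulo null vectors, with the limit of the inner products along the ultrafilter as its inner product. A sequence of subspaces defines a closed subspace of the ultrapower, which we call its limit. Continuous functions act on the ultrapower of $L^2(\hat\mu)$ by multiplication.

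Let $\CL(G)$ be the limit of $L_n(G)$. For divisors $G'\le G$ in $U$, put
\[
 \CN(G,G')=\CL(G)\ominus\CL(G'),\qquad \CN(G)=\bigcup_{G'\le G}\CN(G,G'),\qquad \CN=\bigcup_G\CN(G).
\]
The first space has dimension $\deg(G-G')$.

\begin{prop}\label{prop:module}
There are a Szeg\H{o} measure $W$ with positive analytic density, a $\tau$-invariant divisor $G_0$ in $U$, and a unitary map from $\overline\CN$ onto $L^2(W)$ that commutes with $J$ and with multiplication by $\CA$, and takes $\CN(G)$ onto $\CA(G_0+G)$ for every $G$.
\end{prop}

\begin{proof}
\emph{Step 1: $\CN$ is a module over $\CA$.} For every divisor $X$ in $U^*$ we claim that
\begin{equation}\label{eq:indep}
 \CL(G+X)\ominus\CL(G'+X)=\CN(G,G').
\end{equation}
Let $X'\le X$ be another divisor in $U^*$. By Lemma~\ref{lem:ends}, the left side is orthogonal to $\CL(G+X)\ominus\CL(G+X')$. It is therefore contained in $\CL(G+X')\ominus\CL(G'+X')$, and equal to it by dimension. So the left side does not depend on $X$.

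Let $f\in\CA(G_1)$ and $v\in\CN(G,G')$. Then $fv\in\CL(G+G_1+X)$ for some $X$ in $U^*$. On $\Gamma$, the function $\bar f$ agrees with an element of $\CA$. If $G''$ is a sufficiently negative divisor in $U$, then $\bar f\CL(G''+X)\subset\CL(G'+X_1)$ for some $X_1$ in $U^*$. This space is orthogonal to $v$ by \eqref{eq:indep}. Another use of \eqref{eq:indep} gives $fv\in\CN(G+G_1,G'')$. Thus
\begin{equation}\label{eq:module}
 \CA(G_1)\,\CN(G)\subset\CN(G+G_1).
\end{equation}
In particular, a unit $f$ of $\CA$ maps $\CN(G)$ onto $\CN(G-(f)|_U)$.

\emph{Step 2: the module has one generator.} All spaces split orthogonally over the components of $S$, so in this step and the next we assume that $S$ is connected. Let $Z$ be inner, with zero divisor $Y$ of degree $k$. Let $e_1,\dots,e_k$ be an orthonormal basis of
\[
 \CN(0,-Y)=\CN(0)\ominus Z\CN(0).
\]
The vectors $Z^le_i$, $l\in\ZZ$, are orthonormal, and those with $l<0$ are orthogonal to $\CN(0)$.

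Let $b$ be a finite Blaschke product. Let $\phi$ belong to the space $H^2(\TT)\ominus bH^2(\TT)$, which consists of rational functions and has dimension $\deg b$. Since $\bar b\phi$ has only negative frequencies, $\phi(Z)e_i$ is orthogonal to $b(Z)\CN(0)$. By dimension, these vectors span $\CN(0)\ominus b(Z)\CN(0)$. Every divisor in $U$ is dominated by the zeros of some $b(Z)$. It follows that $e_1,\dots,e_k$ is a basis of $\CN(0)$ as a module over the ring $\CA_0$ of rational functions of $Z$ without poles in $|Z|\le1$.

The ring $\CA(0)$ is the integral closure of $\CA_0$ in the function field of $S$, so it also has rank $k$ over $\CA_0$. It is a principal ideal domain by Lemma~\ref{lem:functions}(a). As a module over $\CA(0)$, the space $\CN(0)$ is finitely generated and of rank one. It is torsion free, because an element killed by $f$ is killed by the field norm of $f$. Hence $\CN(0)=\CA(0)v_0$ for some $v_0$. By \eqref{eq:module} and Lemma~\ref{lem:functions}(a), $\CN(G)=\CA(G)v_0$ for all $G$.

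\emph{Step 3: the measure.} There is a measure $W_0$ on $\Gamma$ with $\|fv_0\|^2=\int|f|^2dW_0$. Since $Z$ acts on $\overline\CN$ as a bilateral shift, $W_0$ is absolutely continuous, say $dW_0=\nu\,|dZ|/2\pi$. Write $e_i=f_iv_0$. The orthonormality of the vectors $Z^le_i$ says that, for almost every $\zeta\in\TT$, the $k\times k$ matrix
\[
 \big(f_i(x)\sqrt{\nu(x)}\big)_{x\in Z^{-1}(\zeta),\ 1\le i\le k}
\]
is unitary. Hence $\nu=1/\sum_i|f_i|^2$. The $f_i$ generate $\CA(0)$, so they have no common zero on $\Gamma$. Thus $\nu$ is positive and analytic.

\emph{Step 4: symmetry.} We return to a general $S$, adding the generators of its components. The antiunitary map $J$ preserves $\CN(0)$, so $\CN(0)$ is spanned by $J$-fixed vectors $fv_0$. Take a sufficiently large finite-dimensional real space of such vectors. In it, $f(x)=0$ is at least one real condition for every $x\in\Gamma$, and it is two conditions outside a finite set.

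A generic $v=fv_0$ in this space therefore has no zero of $f$ on $\Gamma$. Put $G_0=(f)|_U$ and $dW=|f|^2dW_0$. Then $\CN(G)=\CA(G_0+G)v$ and $J(hv)=(Jh)v$. The last identity shows that $W$ and $G_0$ are $\tau$-invariant. The required unitary map is $hv\mapsto h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rakh}]
Let $\CL_R(G)$ be the limit of $L_R(n\sD+G)$ in the ultrapower of $L^2(\mu)$. The involution $\iota$ interchanges the two ends, so $\CN\circ\iota$ is orthogonal to $\CN$ by Lemma~\ref{lem:ends}. By \eqref{eq:flat}, the map $\flat$ is an isometry on $\overline\CN$, and it commutes with the $x_j$. By \eqref{eq:flat}, \eqref{eq:indep} and a count of dimensions,
\begin{equation}\label{eq:even}
 \CN(G,G')^\flat=\CL_R(G)\ominus\CL_R(G')\qquad(G'\le G\ \hbox{in } U).
\end{equation}

We claim that the conditions along $\sC_\on$ have no effect, in the sense that
\begin{equation}\label{eq:invisible}
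 \CN(G)^\flat\subset\CL_R(G-\sC_\on).
\end{equation}
Take $v\in\CN(G)$, and take $\psi_k$ as in Lemma~\ref{lem:functions}(c), vanishing to high order over $\sC_\on$. By \eqref{eq:indep}, $v$ is represented by functions in $L_n(G+X)$, with $X$ in $U^*$ as negative as we like. Hence $(\psi_kv)^\flat\in\CL_R(G-\sC_\on)$. Since $W$ is absolutely continuous, $\psi_kv\to v$, and \eqref{eq:invisible} follows.

Let $\CP_m$ be the limit of $\Pi_{n+m}$. By Lemma~\ref{lem:split} it is also the limit of $\Pi'_{n+m}$. Inside $L_R((n+m)\sD)$, consider the orthogonal complements of the two subspaces defined by the condition along $\sC_\off$ and by the condition along $\sC_\on$. Call their limits $\mathcal X_m$ and $\mathcal Y_m$.

By \eqref{eq:even}, $\mathcal X_m$ is a subspace of $\CN(m\sD,m\sD-\sC_\off)^\flat$ of dimension $\delta$. By \eqref{eq:even} and \eqref{eq:invisible}, $\mathcal Y_m$ is orthogonal to all of $\CN^\flat$. Therefore
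\[
 \CP_m=\CL_R(m\sD)\ominus(\mathcal X_m\oplus\mathcal Y_m).
\]
Define $\CH_m\subset\overline\CN$ by $\CH_m^\flat=\overline{\CN(m\sD)}^{\,\flat}\ominus\mathcal X_m$. The projection onto $\overline\CN^{\,\flat}$ commutes with the $x_j$. By \eqref{eq:even} and the last display, it maps $\CP_m$ onto its subspace $\CH_m^\flat$.

We have $\CP_m+\sum_jx_j\CP_m\subset\CP_{m+1}$, and $\flat$ intertwines $J$ with complex conjugation. Proposition~\ref{prop:module} thus identifies $(\CH_m)$ with a Hardy chain. Moreover,
\[
 (\CH_m\ominus\CH_{m-1})^\flat\subset\CP_m\ominus\CP_{m-1},
\]
and equality holds because both sides have dimension $\deg\sD$. We can therefore represent $\HH_m^\flat$ by real orthonormal bases of $\CV_{n+m}$. Their blocks converge along the ultrafilter to those of the chain, and a diagonal argument gives the subsequence.
\end{proof}

\subsection{The isospectral torus}\label{sec:torus}
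Given $dW=\nu\,d\theta$ and $G$, let $\Phi$ be the multivalued function on $U$ with
\[
 \log|\Phi|=\tfrac12\sP[\log\nu]-\sum_pG(p)g_p.
\]
Its monodromy is a unitary character $\alpha(W,G)$ of $H_1(U,\ZZ)$. Since outer functions are cyclic \cite{Vo}, multiplication by $\Phi$ maps $H^2(G)$ isometrically onto the Hardy space of functions with this character, normed by $\theta$. So $W$ and $G$ affect a chain only through $\alpha$.

By symmetry, $\alpha$ lies in the group
\[
 \mathcal T=\{\alpha:\ \alpha\circ\tau_*=\bar\alpha\}.
\]
This is a finite union of tori of dimension $b_1(U)-b_1(U/\tau)$, where $b_1$ is the first Betti number. Let $\mathcal T_0$ be its identity component, and put $\chi=\alpha(\theta,\sD)$. When $\sC_\off=0$, we write $\mathcal J(\alpha)$ for the Jacobi operators of a chain with character $\alpha$, up to the choice of bases.

\begin{cor}\label{cor:torus}
Assume that $\sC_\off=0$.
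\begin{enumerate}
\item[(a)] Every limit in Theorem~\ref{thm:rakh} is $\mathcal J(\alpha)$ for some $\alpha\in\mathcal T$.
\item[(b)] If $\log\hat w\in L^1(\theta)$, then the Jacobi operators shifted by $n$ are asymptotic to $\mathcal J(\alpha(\hat w\theta,0)\chi^n)$. In particular, they are asymptotically almost periodic.
\item[(c)] If every circle of real points of $R$ meets $E$, then the limits that occur for measures satisfying \eqref{eq:mu} are exactly the $\mathcal J(\alpha)$ with $\alpha\in\mathcal T_0$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) is Theorem~\ref{thm:rakh}. Shifting a chain by one replaces $G$ by $G+\sD$, so (b) follows from Theorem~\ref{thm:szego}.

Every real cohomology class on $U$ is the class of the conjugate differential of a function harmonic on $\overline U$. Averaging over $\tau$, we see that the smooth symmetric changes of $\log\nu$ in a finite-dimensional space move $\alpha$ over a whole coset of $\mathcal T_0$. This also shows that $\mathcal J(\alpha)$ is continuous in $\alpha$. Since $\chi^n\to1$ along a subsequence, (b) shows that every point of $\mathcal T_0$ occurs.

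Under the hypothesis of (c), the real points and the conjugate pairs in $G$ can be moved symmetrically to $\Gamma$, where their Green functions tend to zero. Hence $\alpha(W,G)\in\mathcal T_0$ for every chain.
\end{proof}

For $\ell$ intervals on a line, $\mathcal T_0$ is the familiar torus of dimension $\ell-1$.

\section{The associated determinantal point process}\label{sec:dpp}

The process associated with $\Pi_n$ has correlation functions $\det\big(K_n(x_i,x_j)\big)$ with respect to $\mu$. Its local limits are thus given by scaling limits of $K_n$.

Fix $z\in\Omega$, and let $p_1,\dots,p_r$ be the points of $E$ over $z$. Put $\eps_j=2$ if $p_j$ is an endpoint of $E$, and $\eps_j=1$ otherwise. If $u$ is the coordinate at a point of $\Gamma$ over $p_j$, then $t_j=u^{\eps_j}$ is a coordinate on $R$ at $p_j$. In this coordinate, $E$ is locally $I_j=\RR$ if $\eps_j=1$ and $I_j=[0,\infty)$ if $\eps_j=2$. In addition to \eqref{eq:mu}, assume that near each $p_j$
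\begin{equation}\label{eq:power}
 d\mu=(c_j+o(1))\,|t_j|^{\kappa_j}\,dt_j\quad(t_j\to0),\qquad c_j>0,\quad\kappa_j>-1.
\end{equation}
We rescale a function $f$ on $R$ to the $r$-tuple
\[
 (T_nf)_j(s)=\sqrt{c_j}\;n^{-\eps_j(\kappa_j+1)/2}\,f\big|_{t_j=sn^{-\eps_j}}.
\]

Let $\CE_j$ be the Hilbert space of entire functions $f$ such that $f(v^{\eps_j})$ has exponential type at most $1$ in $v$ and
\[
 \|f\|^2=\int_{I_j}|f(s)|^2|s|^{\kappa_j}\,ds<\infty.
\]
These are classical reproducing kernel spaces. For $\eps_j=1$ and $\kappa_j=0$ the kernel is $\sin(s-s')/\pi(s-s')$. For $\eps_j=2$ and $\kappa_j=\kappa$ it is the Bessel kernel
\[
 \mathbb J_\kappa(s,s')=\frac{(ss')^{-\kappa/2}}4\int_0^1J_\kappa(\sqrt{\lambda s})J_\kappa(\sqrt{\lambda s'})\,d\lambda.
\]

Let $V_z$ be the summand of $V^\on$ at $z$, that is, the space of jets of polynomials at $p_1,\dots,p_r$. The map $T_n$ multiplies the coefficient of $t_j^k$ by $\sqrt{c_j}\,n^{-\eps_j(k+(\kappa_j+1)/2)}$. Hence $T_nV_z$ converges in the Grassmannian to a space $V_z^\infty$. It is spanned by the leading parts, with respect to these powers of $n$, of the rescaled elements of $V_z$. Define
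\[
 \CE_z=\{f\in\CE_1\oplus\dots\oplus\CE_r:\ \jet f\in V_z^\infty\}.
\]

\begin{thm}\label{thm:local}
Assume \eqref{eq:mu} and \eqref{eq:power}. Then $K_n$, rescaled by $T_n$ in both variables, converges locally uniformly to the reproducing kernel of $\CE_z$.
\end{thm}

\begin{proof}
For each $j$ choose $\rho\in L_R(M\sD)$ with $0\le\rho\le1$ on $E$, such that $\rho=1$ only at $p_j$ and $1-\rho$ is comparable to $t_j^2$ near $p_j$. One may take $\rho=1-c\sum\phi_i^2$, where the $\phi_i$ are real generators of the ideal of $p_j$ in the coordinate ring of $R\setminus\sD$. For fixed $\eta>0$, the function $\rho^{\lfloor\eta n\rfloor}$ tends to $1$ locally uniformly in the variable $s$. On $E$ it is exponentially small outside any neighborhood of $p_j$.

\emph{Step 1: compactness.} Let $f_n\in L_R(n\sD)$ and $\|f_n\|_\mu\le1$. We show that $(T_nf_n)$ is a normal family, and that each limit $f$ lies in $\bigoplus\CE_j$ and satisfies $\|f\|\le\liminf\|f_n\|_\mu$ along the subsequence.

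Fix $j$ and put $\kappa'=\eps_j(\kappa_j+1)-1$. Let $\nu$ equal $|u|^{\kappa'}$ near the points of $\Gamma$ over $p_j$, and let it be smooth and positive elsewhere. The function $\tilde f_n=f_n\rho^{\lfloor\eta n\rfloor}$ has poles of order at most $(1+M\eta)n\sD$. By \eqref{eq:power} and Lemma~\ref{lem:BM}, $\int|\tilde f_n|^2\nu\,d\theta$ is bounded.

Near $u=0$ we have $\sP[\log\nu]=\kappa'\log|u|+O(1)$, and the Poisson kernel is $O(1/\operatorname{Im}u)$. Therefore \eqref{eq:jensen} gives
\[
 |(T_n\tilde f_n)_j(v^{\eps_j})|^2\le c\,\frac{e^{2(1+M\eta)|\operatorname{Im}v|}}{|v|^{\kappa'}\,|\operatorname{Im}v|}
\]
for $|v|/n$ small. The logarithm of the right side is locally integrable. Averaging $\log|T_n\tilde f_n|$ over unit discs gives local uniform bounds, and shows that each limit has type at most $1+M\eta$. The limit does not depend on $\eta$, so its type is at most $1$. The inequality for the norm follows from Fatou's lemma. If $f_n\in\Pi_n$, then $\jet T_nf_n\in T_nV_z$, and so $f\in\CE_z$.

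\emph{Step 2: recovery on one branch.} Let $f\in\CE_j$. We construct $f_n\in L_R(n\sD)$, with zero jet at all points of $\sC$ other than $p_j$, such that $\|f_n\|_\mu\to\|f\|$, $(T_nf_n)_j\to f$ and $(T_nf_n)_i\to0$ for $i\ne j$.

Put $F(v)=f(v^{\eps_j})$. Let $\psi$ be an even Schwartz function of type $1$ with $\psi(0)=1$. The functions $F(\lambda v)\psi(\eta v)$ with $\lambda+\eta<1$ approximate $F$ in norm, and by the Paley--Wiener theorem they have smooth Fourier transforms supported in $(-1,1)$. By Step 1 and a diagonal argument, we may therefore assume that
\[
 F(v)=\int a(\xi)e^{i\xi v}\,d\xi,\qquad a\in C_c^\infty(-1,1).
\]

Let $x\in\Gamma$ lie over $p_j$, and fix a large integer $q$. For $k\in\ZZ$, multiply $F_{|k|}$, or its reflection $\overline{F_{|k|}(p^*)}$, by a suitable function from a fixed bounded subset of a finite-dimensional space. By Lemma~\ref{lem:functions}(b), this produces functions
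\[
 G_k\in L\big((|k|+M')(\sD+\sD^*)\big),\qquad G_k=e^{iku}\big(1+O(u^q)\big)\ \hbox{ near } x,
\]
that are bounded on $\Gamma$ and vanish to order $q$ at every other point of $S$ over $p_j$ or over a finite point of $\sC$. All constants are independent of $k$. For small $\eta>0$ put
\[
 h_n=\rho^{\lfloor\eta n\rfloor}\,\frac1n\sum_ka(k/n)\,G_k.
\]
Its poles have order at most $(1-c)n(\sD+\sD^*)$, so $h_n^\flat$ has zero jet at infinity for large $n$.

By Poisson summation, $\frac1n\sum_k a(k/n)e^{iku}=F(nu)+O(n^{-q})$ for real $u$ near $0$. Also $\rho^{\lfloor\eta n\rfloor}u^q=O(n^{-q/4})$. Hence
\[
 h_n=\rho^{\lfloor\eta n\rfloor}F(nu)+O(n^{-q/4})\ \hbox{ near } x,\qquad h_n=O(n^{-q/4})\ \hbox{ on the rest of }\Gamma.
\]
For $q$ large, the functions $f_n=\eps_j^{-1}c_j^{-1/2}n^{\eps_j(\kappa_j+1)/2}h_n^\flat$ have the required norm limit, by \eqref{eq:power} and dominated convergence. The limits of $T_nf_n$ hold on the sets $I_i$, and hence locally uniformly by Step 1.

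\emph{Step 3: the singular conditions.} Let $f\in\CE_z$. Add the sequences given by Step 2 for the components of $f$. They concentrate at distinct points of $E$, so the sum $f_n$ satisfies $T_nf_n\to f$ and $\|f_n\|_\mu\to\|f\|$. Since $T_nV_z\to V_z^\infty$, the distance from $\jet T_nf_n$ to $T_nV_z$ tends to zero.

Choose finitely many elements of $\bigoplus\CE_j$ whose jets form a basis of all jets at $p_1,\dots,p_r$. Adding a combination of their recovery sequences, with coefficients tending to zero, we arrange that $f_n\in\Pi'_n$. By Lemma~\ref{lem:split} and Step 1, we may then take $f_n\in\Pi_n$.

Now let $\lambda$ be a finite linear combination of point evaluations. Step 1 shows that the upper limit of the norm of $\lambda\circ T_n$ on $\Pi_n$ is at most the norm of $\lambda$ on $\CE_z$. The recovery sequences give the opposite bound for the lower limit. By polarization the kernels converge pointwise, and by Step 1 they converge locally uniformly.
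\end{proof}

At a nonsingular point of $\CC$ there is no condition on the jet, so the limit is the sine kernel where the weight is continuous and positive, and a Bessel kernel at an endpoint. At a singular point, the limit differs from the direct sum of the branch kernels by an explicit kernel of finite rank. For example, at the cusp of $y^2=x^3$, with both halves in $\Omega$, we have $\CE_z=\{f\in\CE_1:f'(0)=0\}$.

\section{The wedge and the boundary of the square}\label{sec:examples}

\subsection{The wedge}
Let $\Omega=([0,1]\times\{1\})\cup(\{1\}\times[0,1])$, with weights $w_1(x)$ and $w_2(y)$ that are positive almost everywhere. Here $U$ consists of two discs and $\sC_\off=0$, so $\mathcal T$ is a point. Choose bases that diagonalize $B_{n,1}$, with suitable order and signs. Corollary~\ref{cor:torus} then gives
\begin{gather*}
 A_{n,1}\to\diag(\tfrac14,0),\qquad B_{n,1}\to\diag(\tfrac12,1),\\
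 A_{n,2}\to\diag(0,\tfrac14),\qquad B_{n,2}\to\diag(1,\tfrac12).
\end{gather*}

Away from the corner and the endpoints, Theorem~\ref{thm:local} gives the sine kernel for continuous positive weights, as observed numerically in \cite{OX}. At the corner, suppose that $w_j(t)\sim b_j(1-t)^\gamma$ with $b_j>0$. Then $V_z^\infty$ is given by $f_1(0)/\sqrt{b_1}=f_2(0)/\sqrt{b_2}$, and the limit kernel between sides $i$ and $j$ is
\[
 \delta_{ij}\,\mathbb J_\gamma(s,s')-\eta_i\eta_j\,\frac{\mathbb J_\gamma(s,0)\,\mathbb J_\gamma(0,s')}{\mathbb J_\gamma(0,0)},
 \qquad (\eta_1,\eta_2)=\frac{(\sqrt{b_2},-\sqrt{b_1})}{\sqrt{b_1+b_2}}.
\]
If the two exponents differ, the sides decouple, and the functions on the side with the larger exponent are forced to vanish at $0$.

The wedge also has a model by commuting matrices. The space $\Pi_n$ has the basis $1$, $(1-x)x^k$, $(1-y)y^k$, where $0\le k<n$. The determinant of this basis at $2n+1$ points vanishes unless one side carries $n+1$ points and the other carries $n$. If the first side carries $n+1$ points, the determinant is block triangular and equals
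\[
 \pm\prod_{i<j}(x_i-x_j)\prod_{i<j}(y_i-y_j)\prod_j(1-y_j).
\]
Let $M_1$ and $M_2$ be independent unitary ensembles of sizes $n+1$ and $n$, with weights $w_1(x)$ and $(1-y)^2w_2(y)$. Conditionally on this case, the points are the joint eigenvalues of the commuting pair $(M_1\oplus I,\,I\oplus M_2)$. The process is a mixture of this model and its mirror image.

\subsection{The boundary of the square}
Let $\Omega$ be the boundary of $[-1,1]^2$, with a weight in the Szeg\H{o} class on each side. Opposite sides meet at infinity, so $\sC_\off=\sD$. The space $V_n^\off$ expresses that a polynomial of degree at most $n$ has the same coefficient of degree $n$ on opposite sides.

Let $w_\pm$ be the weights on $y=\pm1$, and put
\[
 m_\pm=\exp\Big(\frac1\pi\int_{-1}^1\frac{\log w_\pm(x)}{\sqrt{1-x^2}}\,dx\Big),\qquad
 e=\frac{(\sqrt{m_+},\sqrt{m_-})}{\sqrt{m_++m_-}}.
\]
Write $x=(\zeta+\zeta^{-1})/2$ and multiply by the Szeg\H{o} functions of the two sides. The horizontal part of $\CH_n\ominus\CH_{n-1}$ then becomes the span of $\zeta^{-n}e$ and $\zeta^{1-n}e^\perp$ in $L^2(\TT)\otimes\mathbb C^2$, where $y$ acts as $\diag(1,-1)$. The vertical part has the same form, with $y=(\zeta+\zeta^{-1})/2$, and contributes a zero block to $B^\CH_{n,2}$. By Theorem~\ref{thm:szego}, the eigenvalues of $B_{n,2}$ tend to
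\[
 0,\qquad 0,\qquad \pm\frac{m_+-m_-}{m_++m_-}.
\]
In contrast to the interval and the wedge, the limit of the Jacobi operators depends on the weight, even though every component of $U$ is a disc.

\section{Conclusion}

We have extended the theorems of Szeg\H{o}--Widom and Rakhmanov, and the universality of local statistics, to all finite unions of real algebraic arcs. The Jacobi operators are asymptotically those of Hardy spaces on the complement of the arcs in the normalized curve. The local statistics at a singular point are determined by the local ring of its branches in $\Omega$ and the leading behavior of the weight.

One case is not completely classified. When $\sC_\off\ne0$ and Szeg\H{o}'s condition fails, Theorem~\ref{thm:rakh} confines the limits to a finite-dimensional family, but we have not determined which of its members occur.

\begin{thebibliography}{99}
\bibitem{AD} M. B. Abrahamse and R. G. Douglas, A class of subnormal operators related to multiply-connected domains, \emph{Adv. Math.} 19 (1976).
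\bibitem{Ah} L. V. Ahlfors, Open Riemann surfaces and extremal problems on compact subregions, \emph{Comment. Math. Helv.} 24 (1950).
\bibitem{BS} C. A. Berger and B. I. Shaw, Selfcommutators of multicyclic hyponormal operators are always trace class, \emph{Bull. Amer. Math. Soc.} 79 (1973).
\bibitem{BBW} R. Berman, S. Boucksom and D. Witt Nystr\"om, Fekete points and convergence towards equilibrium measures on complex manifolds, \emph{Acta Math.} 207 (2011).
\bibitem{BO} R. Berman and J. Ortega-Cerd\`a, Sampling of real multivariate polynomials and pluripotential theory, \emph{Amer. J. Math.} 140 (2018).
\bibitem{Be} M. Bertola, Nonlinear steepest descent approach to orthogonality on elliptic curves, \emph{J. Approx. Theory} 276 (2022).
\bibitem{DKS} D. Damanik, R. Killip and B. Simon, Perturbations of orthogonal polynomials with periodic recursion coefficients, \emph{Ann. of Math.} 171 (2010).
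\bibitem{DT} T. Danka and V. Totik, Christoffel functions with power type weights, \emph{J. Eur. Math. Soc.} 20 (2018).
\bibitem{De} S. A. Denisov, On Rakhmanov's theorem for Jacobi matrices, \emph{Proc. Amer. Math. Soc.} 132 (2004).
\bibitem{FOX} M. Fasondini, S. Olver and Y. Xu, Orthogonal polynomials on planar cubic curves, \emph{Found. Comput. Math.} 23 (2023).
\bibitem{FOX2} M. Fasondini, S. Olver and Y. Xu, Orthogonal polynomials on a class of planar algebraic curves, \emph{Stud. Appl. Math.} 151 (2023).
\bibitem{Hu} X. Huang, Polynomial spaces are locally Paley--Wiener: spectral geometry and sampling redundancy, arXiv:2611.25844.
\bibitem{Lu} D. S. Lubinsky, A new approach to universality limits involving orthogonal polynomials, \emph{Ann. of Math.} 170 (2009).
\bibitem{Lu2} D. S. Lubinsky, Universality limits at the hard edge of the spectrum for measures with compact support, \emph{Int. Math. Res. Not.} (2008).
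\bibitem{Mu} D. Mumford, An algebro-geometric construction of commuting operators and of solutions to the Toda lattice equation, Korteweg--de Vries equation and related nonlinear equations, in \emph{Proc. Internat. Sympos. Algebraic Geometry}, Kyoto, 1977.
\bibitem{OX} S. Olver and Y. Xu, Orthogonal structure on a wedge and on the boundary of a square, \emph{Found. Comput. Math.} 19 (2019); arXiv:1710.08654.
\bibitem{OX2} S. Olver and Y. Xu, Orthogonal structure on a quadratic curve, \emph{IMA J. Numer. Anal.} 41 (2021).
\bibitem{PY} F. Peherstorfer and P. Yuditskii, Asymptotic behavior of polynomials orthonormal on a homogeneous set, \emph{J. Anal. Math.} 89 (2003).
\bibitem{Ra} E. A. Rakhmanov, On the asymptotics of the ratio of orthogonal polynomials II, \emph{Math. USSR Sb.} 46 (1983).
\bibitem{Re} C. Remling, The absolutely continuous spectrum of Jacobi matrices, \emph{Ann. of Math.} 174 (2011).
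\bibitem{SY} M. Sodin and P. Yuditskii, Almost periodic Jacobi matrices with homogeneous spectrum, infinite dimensional Jacobi inversion, and Hardy spaces of character-automorphic functions, \emph{J. Geom. Anal.} 7 (1997).
\bibitem{To} V. Totik, Universality and fine zero spacing on general sets, \emph{Ark. Mat.} 47 (2009).
\bibitem{Vo} M. Voichick, Ideals and invariant subspaces of analytic functions, \emph{Trans. Amer. Math. Soc.} 111 (1964).
\bibitem{Wi} H. Widom, Extremal polynomials associated with a system of curves in the complex plane, \emph{Adv. Math.} 3 (1969).
\end{thebibliography}

\end{document}
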